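\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal L}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}

\title{\textbf{Matching global estimates for the spectral fractional\\ porous medium equation in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of $\partial_tu+(-\Delta_\Omega)^su^m=0$, where $(-\Delta_\Omega)^s$ is a spectral power of the Dirichlet Laplacian in a bounded domain $\Omega\subset\mathbb R^N$, $N>2s$. The bounds of Bonforte, Figalli and V\'azquez match only for large data, or for large times when $2s>1-1/m$. We prove matching bounds for all $m>1$ and $s\in(0,1)$, all nonnegative data and all times:
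\[
c\,\V(ct,x)\le u(t,x)\le C\,\V(Ct,x).
\]
Here $\V$ is an explicit nonlinear potential of the datum, and the constants do not depend on the datum.

This determines the anomalous boundary behaviour. For data bounded by a multiple of the distance $\delta$ to the boundary:\\
-- if $2s\le 1-1/m$, then $u(t)\asymp\delta$ at every time, with a shrinking boundary layer whose width we compute;\\
-- if $1-1/m<2s<m-1$, then $u(t)\asymp\delta$ at first and $u(t)\asymp\delta^{1/m}$ later;\\
-- if $2s\ge m-1$, then $u(t)\asymp\delta^{1/m}$ at every positive time.\\
We also characterize the data for which convergence in relative error holds.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ be a bounded $C^{1,1}$ domain of diameter $D$, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We consider
\begin{equation}\label{eq}
\partial_tu+\A u^m=0\quad\text{in }(0,\infty)\times\Omega,\qquad u(0)=u_0,
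\end{equation}
where $m>1$ and $\A=(-\Delta_\Omega)^s$ is the spectral fractional Laplacian, with $0<s<1$ and $N>2s$. Its Green function is $\G$. The datum is any $0\le u_0\in L^1(\Omega,\delta\,dx)$ with $u_0\not\equiv0$, and $u$ is the minimal weak dual solution of Bonforte and V\'azquez \cite{BV1,BV2}. The largest solution is $\U=t^{-1/(m-1)}S(x)$, where $S>0$ solves $\A S^m=S/(m-1)$.

Bonforte, Figalli and V\'azquez \cite{BFV} proved that $c(t,u_0)\,\delta\le u(t)\le\U(t)$. They showed that $u\asymp\U$ for large times if $2s>1-1/m$, or if $u_0\gtrsim S$. They also discovered that this fails when $2s\le1-1/m$ and $u_0\lesssim\delta$, in which case $u\lesssim(\delta/t)^{1/m}$. For $2s<1-1/m$ they further showed that such solutions are $O(\delta^{1-2s})$ for short times, and admit no lower bound with an exponent below $1-2s$. The true exponent was left undetermined. So was the short-time exponent for $2s>1-1/m$.

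Bonforte and Fuertes-Mor\'an \cite{BFM} extended these estimates to general nonlinearities, with the same gap between the powers. For the restricted fractional Laplacian there is no gap \cite{BFR}, and Huo, Jin and Xiong \cite{HJX} have recently obtained finer boundary regularity. Here we close the gap for the spectral operator.

We write $B_r(x)$ for the intersection of a ball with $\Omega$, and set
\[
\alpha=\frac{2s}{m-1},\qquad m'=\frac m{m-1},\qquad\text{so that}\quad m\alpha=\alpha+2s .
\]
The threshold $2s=1-1/m$ is $m\alpha=1$. Unless otherwise stated, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $N,s,m,\Omega$.

\subsection{Presentation of the main result}

The bound is built from three explicit objects.

\smallskip\noindent$\bullet$ \textbf{Local profiles.} Set $S_r(x)=r^\alpha$ for $r\le\delta(x)$. For $r\ge\delta(x)$ set
\[
S_r(x)=\begin{cases}
\delta(x)^\alpha&\text{if }m\alpha<1,\\
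\delta(x)^\alpha\big(\log(er/\delta(x))\big)^{1/(m-1)}&\text{if }m\alpha=1,\\
r^\alpha(\delta(x)/r)^{1/m}&\text{if }m\alpha>1.
\end{cases}
\]
Then $S_r\le S_{2r}\lesssim S_r\lesssim r^\alpha$. Also $S_D\asymp S$, by \cite[Theorem 3.2]{BFV}.

\smallskip\noindent$\bullet$ \textbf{A Hopf--Lax transform of the datum.} Set
\[
\W(t,x)=\sup_{0<r\le D}\Big(\int_{B_r(x)}\G(x,y)u_0(y)\,dy-t^{-\frac1{m-1}}S_r(x)^m\Big)_+ .
\]

\noindent$\bullet$ \textbf{Tails.} For $F\ge0$ set
\[
\T_F(x,r)=\int_\Omega k_r(x,y)F(y)\delta(y)\,dy,\qquad
k_r(x,y)=\frac1{(r+|x-y|)^{N+2s}\,(r+\delta(x)+|x-y|)^2}.
\]

We call $r\in(0,D]$ \emph{admissible} at $(t,x)$ if
\begin{equation}\label{adm}
r^{2s}\delta(x)\,\T_{\W(t)}(x,r)\ge t^{-\frac1{m-1}}S_r(x)^m .
\end{equation}
On the line $2s=m-1$, and only there, we also call $r$ admissible if
\begin{equation}\label{adm2}
r\ge\delta(x)\quad\text{and}\quad t\,\T_{\W(t)}(x,R)^{m-1}\log(R/r)\ge1\ \text{ for some }R\in(r,D].
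\end{equation}
Let $\varrho(t,x)$ be the supremum of the admissible radii, and define
\[
\V(t,x)=t^{-\frac1{m-1}}S_{\varrho(t,x)}(x).
\]

\begin{thm}[Global Harnack Principle for arbitrary data]\label{main}
There are constants $c,C>0$, depending only on $N,s,m,\Omega$, such that every solution of \eqref{eq} satisfies
\[
c\,\V(ct,x)\le u(t,x)\le C\,\V(Ct,x)\qquad\text{for all }t>0\text{ and a.e. }x\in\Omega .
\]
\end{thm}

Informally, $\W(t)$ stands for the total flux $\int_0^tu^m$, and $\T_{\W(t)}$ measures what the jumps of this flux bring to $x$. The radius $\varrho$ is the largest scale around $x$ that this supply can saturate.

\subsection{Boundary behaviour and asymptotics}

In the next two theorems the constants may depend on $u_0$. In statements at a fixed time they may also depend on $t$.

\begin{thm}[The three boundary regimes]\label{regimes}\leavevmode
\begin{enumerate}
\item[(i)] If $2s\ge m-1$, then $u(t)\asymp\delta^{1/m}$ for every $t>0$ and every datum.
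\item[(ii)] If $1-1/m<2s<m-1$ and $u_0\lesssim\delta$, then $u(t)\asymp\delta$ for all small $t>0$.
\item[(iii)] If $2s\le1-1/m$ and $u_0\lesssim\delta$, then $u(t)\asymp\delta$ for every $t>0$. Moreover, for large $t$ and with constants independent of $t$,
\begin{equation}\label{layer}
c\min\big\{\U(t),\,\ell(ct)^{-2s}\delta\big\}\le u(t)\le C\min\big\{\U(t),\,\ell(Ct)^{-2s}\delta\big\}.
\end{equation}
The width of the boundary layer is $\ell(t)=t^{-1/(m-1-2sm)}$ if $2s<1-1/m$, and $\ell(t)=\exp(-t^{1/m})$ if $2s=1-1/m$.
\end{enumerate}
\end{thm}

In case (ii), $u(t)\asymp\delta^{1/m}$ for large $t$ by \cite{BFV}. Thus $2s=m-1$ is a second threshold, which separates instantaneous matching from a waiting time.

\begin{thm}[Convergence in relative error]\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\G[u_0]:=\int_\Omega\G(\cdot,y)u_0(y)\,dy\gtrsim S^m$;
\item[(b)] $u(t)\asymp S$ for some $t>0$;
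\item[(c)] $\|u(t)/\U(t)-1\|_{L^\infty}=O(1/t)$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\noindent\textbf{Method and earlier ideas.} The integrated equation and its combination with time monotonicity come from \cite{BV1,BV2}. Barriers driven by the nonlocal tail come from \cite{BFR,BFV}. We also use three classical devices: Jensen's inequality along a linear semigroup \cite{We}, integration along space-time paths \cite{LY}, and the duality argument for Marcinkiewicz integrals \cite{FS}. The central step is a superlinear recursion across scales for one resolvent problem (Section \ref{sec:up}). The form of Theorem \ref{main} is reminiscent of Wolff potential estimates \cite{KM}.

\section{The operator and its kernels}

Let $d\omega=\delta\,dx$ and $\av F_B=\omega(B)^{-1}\int_BF\,d\omega$. Since $\Omega$ is Lipschitz, there is $c_0>0$ such that for $r\le8D$ the set
\[
B_r^*(x)=\{y\in B_r(x):\delta(y)\ge c_0(\delta(x)+r)\}
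\]
has Lebesgue measure at least $c_0r^N$. Hence $\omega(B_r(x))\asymp r^N(\delta(x)+r)$, and $\omega$ is doubling. If $r\ge\delta(x)$, then $\delta\asymp r$ on $B_r^*(x)$.

Let $P_\theta=e^{-\theta\A}$, with kernel $p_\theta$, and let $G_\theta=\int_0^\theta P_\tau\,d\tau$. The operator $\A$ has a symmetric jump kernel $K$, a nonnegative zero-order term, a Dirichlet form $\E$, and a first eigenfunction $\Phi_1\asymp\delta$. We use the following bounds \cite{SV,So}; see also \cite[(K4) and Lemma 10.1]{BFV}. For $0<r\le D$,
\begin{equation}\label{ker}
p_{r^{2s}}(x,y)\asymp r^{2s}\delta(x)\delta(y)k_r(x,y),\quad K(x,y)\asymp\delta(x)\delta(y)k_0(x,y),\quad \G(x,y)\asymp|x-y|^{4s}K(x,y).
\end{equation}
Also $p_\theta(x,y)\lesssim e^{-c\theta}\delta(x)\delta(y)$ for $\theta\ge D^{2s}$.

By subordination, $P_\theta$ is dominated by the semigroup $P_\theta^0$ of $(-\Delta)^s$ on $\mathbb R^N$. The same formula bounds $|(-\Delta)^s\eta|$ for $\eta\in C_c^\infty(\mathbb R^N)$, and $|\A\eta|$ for $\eta\in C_c^\infty(\Omega)$, by $C\|\eta\|_\infty^{1-s}\|\Delta\eta\|_\infty^s$.

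We record four elementary consequences, valid for $F\ge0$ and $0<r\le D$.

\smallskip\noindent$\bullet$ Splitting into dyadic shells gives
\begin{equation}\label{T1}
P_{r^{2s}}F(x)\asymp r^{2s}\delta(x)\T_F(x,r),\qquad
\T_F(x,r)\asymp\sum_{R=2^jr\le2D,\ j\ge0}\frac{R^{-2s}}{\delta(x)+R}\av F_{B_R(x)} .
\end{equation}

\noindent$\bullet$ $\T_F(x,r)$ decreases in $r$. If $|x-y|\lesssim r$ and $\rho\lesssim r$, then
\begin{equation}\label{T2}
\T_F(x,r)\lesssim\T_F(y,\rho)\lesssim(r/\rho)^{N+4}\,\T_F(x,r).
\end{equation}

\noindent$\bullet$ The kernel of $G_{r^{2s}}$ is comparable to $\G(x,y)\min\{1,r/|x-y|\}^{4s}$. Since $\G(x,y)\delta(y)\lesssim|x-y|^{2s-N}\delta(x)$, we also have
\begin{equation}\label{T3}
\int_{B_r(z)}\G(x,y)\,d\omega(y)\lesssim r^{2s}\delta(x)\qquad\text{for all }x,z\in\Omega.
\end{equation}

\noindent$\bullet$ Let $\kappa_\theta=P_\theta1$ and $\Sigma_\theta=\int_0^\theta\kappa_\tau^{1/m'}d\tau$. By \eqref{T1}, $\kappa_{r^{2s}}\asymp\delta/(\delta+r)$. Integrating,
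\begin{equation}\label{T4}
\Sigma_{r^{2s}}^{m'}\asymp S_r^m,\qquad\Sigma_\infty^{m'}\asymp S_D^m .
\end{equation}

\section{Weak dual solutions and pointwise estimates}

We recall some facts from \cite{CP,BV2}. For bounded $f\ge0$ and $h>0$, the problem $v+h\A v^m=f$ has a unique bounded solution $v\ge0$, and it obeys the comparison principle. The function $v^m$ lies in $C_0(\Omega)$ and in the domain of $\E$. For bounded $u_0$, the scheme
\begin{equation}\label{scheme}
v_j+h\A v_j^m=v_{j-1},\qquad v_0=u_0,
\end{equation}
is uniformly bounded and converges to $u$ in $C([0,T];L^1)$. In general, $u$ is the increasing limit of the solutions with data $u_0\wedge n$. Solutions are ordered by their data, and $t^{1/(m-1)}u(t,x)$ is nondecreasing in $t$. They are positive and continuous in $(0,\infty)\times\Omega$ \cite[Theorems 5.1 and 8.1(i)]{BFV}.

Set $w(t)=\int_0^tu^m$. Then $w(t)=\G[u_0-u(t)]$. For $0<t_0<t_1$, time monotonicity gives
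\begin{equation}\label{BC}
c(t_0,t_1)\,u(t_0)^m\le w(t_1)-w(t_0)\le C(t_0,t_1)\,u(t_1)^m .
\end{equation}

\noindent\textbf{Two reductions.} First, the scaling $u\mapsto\mu^{1/(m-1)}u(\mu t,x)$ acts in the same way on $u$, $w$, $\W$ and $\V$. It therefore suffices to prove each half of Theorem \ref{main} at one fixed time. Note that $\W$ and $\varrho$ are nondecreasing in $t$ and in $u_0$.

Second, a radius admissible for $u_0$ at time $t$ satisfies the corresponding strict inequality at time $2t$. By monotone convergence it is then admissible at time $2t$ for $u_0\wedge n$, when $n$ is large. So it suffices to treat bounded data, and \emph{we assume $u_0\in L^\infty$ until the end of Section \ref{sec:low}}.

We write $\W^\lambda=\W(\lambda^{1-m})$, so that $\lambda$ is the coefficient of $S_r^m$. We let $Z\ge0$ be the solution of
\[
\A Z+Z^{1/m}=u_0 .
\]

\begin{lem}\label{LA}
For $0<r\le D$ we have $u(t)^m\lesssim t^{-m'}S_r^m+t^{-1}P_{r^{2s}}w(2t)$. Moreover $u(t)\lesssim t^{-1/(m-1)}S_D$.
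\end{lem}

\begin{proof}
By scaling take $t=1$, and let $W=w(2)-w(1)$. By \eqref{BC}, $\A W\le u(1)\lesssim W^{1/m}$. By Jensen's inequality, $z(\theta)=P_\theta W(x)$ satisfies $-z'\lesssim z^{1/m}\kappa_\theta^{1/m'}$. Integration gives $W\lesssim P_\theta W+\Sigma_\theta^{m'}$. Take $\theta=r^{2s}$, or let $\theta\to\infty$, and use \eqref{T4}.
\end{proof}

\begin{lem}\label{LB}
Let $0\le\theta_1<\theta_2=r^{2s}\le D^{2s}$, $t\ge0$ and $T>0$. Then
\[
P_{\theta_1}w(t+T)\ge P_{\theta_2}w(t)+\int_{\theta_1}^{\theta_2}P_\theta u_0\,d\theta-CT^{-\frac1{m-1}}S_r^m .
\]
In particular, there is a constant $C_*$ such that $\W(t)\lesssim w(C_*t)$ for all $t>0$.
\end{lem}

\begin{proof}
Fix $x$. Let $\theta(\tau)$ decrease from $\theta_2$ to $\theta_1$ on $[t,t+T]$, with $|\dot\theta|\,\kappa_\theta^{1/m'}=\beta:=(\Sigma_{\theta_2}-\Sigma_{\theta_1})/T$. By Jensen's inequality,
\[
\frac d{d\tau}P_\theta w(\tau)=P_\theta u^m+|\dot\theta|P_\theta(u_0-u)\ge|\dot\theta|P_\theta u_0+P_\theta u^m-\beta(P_\theta u^m)^{1/m}\ge|\dot\theta|P_\theta u_0-\beta^{m'} .
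\]
Integrate and use \eqref{T4}. For the last claim take $\theta_1=t=0$, and recall that $\int_{B_r(x)}\G(x,y)u_0\,dy\lesssim G_{r^{2s}}u_0(x)$.
\end{proof}

\begin{lem}[Positivity from tails]\label{LP}
Let $0<r\le\delta(x)$, $t_0\ge0$, $\tau>0$ and $W=w(t_0+\tau)-w(t_0)$. Then
\begin{align}
u(t_0+2\tau,x)&\gtrsim\min\big\{\tau^{-\frac1{m-1}}r^\alpha,\ \delta(x)\T_W(x,r)\big\},\label{P1}\\
Z(x)&\gtrsim\min\{A^m,\ r^{2s}A\},\qquad\text{where }A=\delta(x)\T_Z(x,r).\label{P2}
\end{align}
\end{lem}

\begin{proof}
\step{Step 1. A barrier.} Let $y\in\Omega$ and $\rho\le\delta(y)/4$. Let $\eta$ be a standard cutoff, equal to $1$ on $B_\rho(y)$ and supported in $B_{3\rho/2}(y)$. Put $\phi=\eta^q$ with $q=\max\{2,1/(m-1)\}$. By convexity,
\[
\A\phi^m\le qm\,\eta^{qm-1}\A\eta\le C_1\rho^{-2s}\phi .
\]
By \eqref{ker}, there is $c_1>0$ with $c_1K(y,z)\le K(y',z)$ for $y'\in\operatorname{supp}\phi$ and $z\notin B_{2\rho}(y)$. Set
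\[
J_y[F]=c_1\int_{\Omega\setminus B_{2\rho}(y)}K(y,z)F(z)\,dz .
\]
We claim that, for $b_0,b\ge0$,
\begin{equation}\label{onestep}
v+h\A v^m\ge b_0\phi\quad\text{and}\quad b+hC_1\rho^{-2s}b^m=b_0+hJ_y[v^m]\qquad\text{imply}\qquad v\ge b\phi .
\end{equation}
Indeed, test with $\zeta=(b^m\phi^m-v^m)_+$ to get
\[
\int(b\phi-v)\zeta+h\,\E(b^m\phi^m-v^m,\zeta)\le hJ_y[v^m]\int\phi\zeta .
\]
The negative part of $b^m\phi^m-v^m$ equals $v^m$ outside $B_{2\rho}(y)$. So $\E(b^m\phi^m-v^m,\zeta)\ge J_y[v^m]\int\zeta$, and therefore $\zeta=0$.

Apply \eqref{onestep} along \eqref{scheme} and let $h\to0$. For any $t_1\ge0$ we obtain $u(t)\ge b(t)\phi$ for $t\ge t_1$, where
\[
b'=J_y[u(t)^m]-C_1\rho^{-2s}b^m,\qquad b(t_1)=0 .
\]
Let $I=\int_{t_1}^{t_1+1}J_y[u^m]\,dt$ and $\beta=\min\{I/2,c\rho^\alpha\}$, with $c$ so small that $2C_1\rho^{-2s}\beta^m\le\beta/2$. While $b\le\beta$, the negative term removes at most $\beta/2$ in two units of time. So $b$ reaches $\beta$ by time $t_1+1$, and then stays above $\beta/2$ until $t_1+2$. Thus
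\begin{equation}\label{jump}
u\gtrsim\min\{I,\rho^\alpha\}\quad\text{on }[t_1+1,t_1+2]\times B_\rho(y).
\end{equation}

\step{Step 2. Two jumps.} Take $\rho=r/20$ and a point $z$ with $|z-x|=5\rho$. By \eqref{ker}, for $F\ge0$,
\[
J_x[F]+J_z[F]\gtrsim\delta(x)\T_F(x,r),\qquad J_x[F]\gtrsim r^{-2s}\inf_{B_\rho(z)}F .
\]
For \eqref{P1} we may take $t_0=0$ and $\tau=1$. After decreasing $r$, we may assume that the minimum equals $r^\alpha$. If $J_x[W]\gtrsim r^\alpha$, apply \eqref{jump} with $y=x$ and $t_1=0$. Otherwise $J_z[W]\gtrsim r^\alpha$, so $u\gtrsim r^\alpha$ on $[1,2]\times B_\rho(z)$. Then $\int_1^2J_x[u^m]\,dt\gtrsim r^\alpha$, and we apply \eqref{jump} with $y=x$ and $t_1=1$.

For \eqref{P2}, after decreasing $r$ we may assume $A\ge r^\alpha$. By \eqref{onestep} with $h=1$ and $b_0=0$, the bound $J_y[Z]\gtrsim A$ implies $Z\gtrsim r^{2s}A$ on $B_\rho(y)$. Use this with $y=x$, or first with $y=z$ and then with $y=x$.
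\end{proof}

\begin{lem}\label{LW}
There is $C_2$ such that, if $r\le4D$ and $\av{u_0}_{B_r(x)}\ge C_2\lambda r^\alpha$, then
\[
\av{\W^\lambda}_{B_r(x)}\gtrsim r^{2s}\av{u_0}_{B_r(x)} .
\]
\end{lem}

\begin{proof}
For $y\in B_r^*(x)$, \eqref{ker} gives $\int_{B_r(x)}\G(y,z)u_0(z)\,dz\gtrsim r^{2s}\av{u_0}_{B_r(x)}$. Use the radius $2r\wedge D$ in the definition of $\W^\lambda(y)$, together with $S_{2r}^m\lesssim r^{m\alpha}$.
\end{proof}

Applied at a Lebesgue point of $u_0$, the lemma shows that $\W(t)\not\equiv0$. Hence all sufficiently small radii are admissible, and $\varrho>0$.

\section{Upper estimates}\label{sec:up}

By scaling, the upper bound in Theorem \ref{main} is the following statement.

\begin{thm}\label{up}
There is $T=T(N,s,m,\Omega)$ such that $u(2^{-m-1},x)\lesssim S_{\varrho(T,x)}(x)$ for all $x\in\Omega$.
\end{thm}

We first replace $w$ by $Z$. We then estimate the averages of $Z$ one scale at a time.

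\begin{lem}\label{LZ}
$w(2^{-m})\le2Z$.
\end{lem}

\begin{proof}
In \eqref{scheme} let $w_j=h\sum_{i=1}^jv_i^m$, so that $\A w_j=u_0-v_j$. Let $\gamma_j=1+2^mjh\le2$, and suppose that $w_{j-1}\le\gamma_{j-1}Z$. On the set $\{w_j>\gamma_jZ\}$ we have $v_j^m>2^mZ$. Hence, on this set,
\[
\A(w_j-\gamma_jZ)=(1-\gamma_j)u_0-v_j+\gamma_jZ^{1/m}\le0 .
\]
Testing with $(w_j-\gamma_jZ)_+$ gives $w_j\le\gamma_jZ$. Now let $h\to0$.
\end{proof}

\subsection{An estimate at one scale}

Fix $x\in\Omega$ and $R\le D$. Let $\mu=u_0\one_{B_{4R}(x)}$, and let $Z_1$ solve $\A Z_1+\frac12Z_1^{1/m}=\mu$.

\begin{lem}[The nearby datum]\label{Lnear}
If $\lambda\le1/C_2$, then $\av{Z_1}_{B_R(x)}\lesssim\av{\W^\lambda}_{B_{5R}(x)}$.
\end{lem}

\begin{proof}
If $\av{u_0}_{B_{4R}(x)}\ge(4R)^\alpha$, the claim follows from $Z_1\le\G[\mu]$, \eqref{T3} and Lemma \ref{LW}. Assume the opposite inequality.

\step{Step 1. Decomposition.} For $\mu\,dy$-almost every $y$ there is a largest $r(y)\in(0,R]$ with $\av\mu_{B_{r(y)}(y)}\ge r(y)^\alpha$. Vitali's lemma selects disjoint balls $B_j=B_{r_j}(y_j)\subset B_{5R}(x)$, with $r_j=r(y_j)$, whose dilates $5B_j$ carry $\mu$. Write $\mu=\sum\mu_j$ with $\mu_j\ge0$ supported in $5B_j$. Then
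\[
\int\mu_j\,d\omega\lesssim r_j^\alpha\,\omega(B_j).
\]
This follows from the maximality of $r_j$ if $5r_j\le R$, and from our assumption otherwise. By Lemma \ref{LW},
\[
M:=\sum_jr_j^{m\alpha}\omega(B_j)\le\sum_jr_j^{2s}\int_{B_j}u_0\,d\omega\lesssim\int_{B_{5R}(x)}\W^\lambda\,d\omega .
\]
It therefore suffices to show that $\int_\Omega Z_1\,d\omega\lesssim M$. By monotone approximation we may assume that the sum is finite.

\step{Step 2. Spreading the pieces.} Set
\[
H=\sum_jG_{r_j^{2s}}\mu_j,\qquad\nu=\sum_jP_{r_j^{2s}}\mu_j,\qquad\text{so that}\quad\A H=\mu-\nu .
\]
Since $P_\theta\Phi_1\le\Phi_1$, we have $\int H\,d\omega\lesssim M$. Let $\mathcal M$ be the uncentred maximal operator of $\omega$. For $g\ge0$, \eqref{T1} and \eqref{T2} give
\[
\int g\,P_{r_j^{2s}}\mu_j\,d\omega\lesssim r_j^\alpha\omega(B_j)\sum_{i\ge0}2^{-2si}\av g_{2^iB_j}\lesssim r_j^\alpha\int_{B_j}\mathcal Mg\,d\omega .
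\]
Sum over $j$ and apply H\"older's inequality. Since $\mathcal M$ is bounded on $L^{m'}(\omega)$, duality yields $\int\nu^m\,d\omega\lesssim M$.

\step{Step 3. Conclusion.} Let $Z_2$ solve $\A Z_2+\frac12Z_2^{1/m}=\nu$. By comparison, $Z_1\le H+Z_2$. With $p=1+1/m'$, the inequalities of Young and Jensen give
\[
p\int Z_2^{p-1}(Z_2-P_\theta Z_2)\Phi_1\ge\int(Z_2^p-P_\theta Z_2^p)\Phi_1\ge0 .
\]
Dividing by $\theta$ and letting $\theta\to0$, we get $\int Z_2^{1/m'}\Phi_1\,\A Z_2\ge0$. Multiply the equation by $Z_2^{1/m'}\Phi_1$ and use H\"older's inequality. This gives $\int Z_2\Phi_1\lesssim\int\nu^m\Phi_1\lesssim M$.
\end{proof}

\begin{lem}[The distant datum]\label{Lfar}
On $B_R(x)$ we have $Z-Z_1\lesssim A^m$, where $A=(\delta(x)+R)\T_Z(x,R)$.
\end{lem}

\begin{proof}
Let $Y=Z-Z_1$. The function $\A Y$ is bounded. In $B_{4R}(x)$ it equals the continuous function $\frac12Z_1^{1/m}-Z^{1/m}$.

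\step{Step 1. A mean value inequality.} Fix $y\in B_{3R}(x)$, $\rho\le R/2$ and $\beta\ge0$. Let $\eta$ be a standard cutoff on $\mathbb R^N$, with $\eta(y)=1$ and support in $\{|\cdot-y|<\rho\}$. Put
\[
\Lambda=\sup_{B_{2\rho}(y)}Y_+,\qquad\psi=\beta+\Lambda(1-\eta),\qquad\zeta=(Y-\psi)_+\one_{B_\rho(y)}\in C_0(\Omega).
\]
Then $\zeta\ge Y-\psi-Z\one_{\Omega\setminus B_{2\rho}(y)}$ in $\Omega$, with equality wherever $\zeta>0$. At such points,
\[
\zeta-P_h\zeta\le(Y-P_hY)+(P_h^0\psi-\psi)+P_h\big(Z\one_{\Omega\setminus B_{2\rho}(y)}\big).
\]
Divide by $h$ and let $h\to0$. The first term is uniformly bounded and tends to $\A Y\le-\frac12\beta^{1/m}$. The second is at most $C\Lambda\rho^{-2s}$. The third is at most $C(R/\rho)^{N+4}A$, by \eqref{ker} and \eqref{T2}. Where $\zeta=0$ we simply have $\zeta-P_h\zeta\le0$.

Since $\zeta-P_\theta\zeta=\lim_{h\to0}G_\theta[(\zeta-P_h\zeta)/h]$ and $\zeta\le Z$, Fatou's lemma gives, for every $\theta>0$,
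\begin{equation}\label{mv}
Y(y)\le\beta+P_\theta Z(y)+\theta\Big(C\Lambda\rho^{-2s}+C(R/\rho)^{N+4}A-\tfrac12\beta^{1/m}\Big)_+ .
\end{equation}

\step{Step 2. Two applications.} First take $\beta=0$ and $\theta=c\rho^{2s}$ with $c$ small. By \eqref{T1} and \eqref{T2}, for $2\le\sigma<\sigma'\le3$,
\[
\sup_{B_{\sigma R}(x)}Y_+\le\tfrac12\sup_{B_{\sigma'R}(x)}Y_++C(\sigma'-\sigma)^{-N-4}R^{2s}A .
\]
The standard iteration lemma \cite[Lemma 6.1]{Gi} gives $Y\lesssim R^{2s}A$ on $B_{2R}(x)$.

Next take $y\in B_R(x)$ and $\rho=R/2$. Choose $\beta=(CA)^m$ with $C$ so large that the last term of \eqref{mv} vanishes, and let $\theta\to\infty$.
\end{proof}

\subsection{Saturated scales when $m\alpha\le1$}

In this range a saturated boundary scale need not saturate all the smaller ones. The next lemma allows the recursion to pass through such scales.

\begin{lem}\label{Lsat}
Let $m\alpha\le1$ and $\ep\in(0,1]$. There is $\lambda^*(\ep)>0$ such that
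\[
Z\le\ep\,\delta^{m\alpha}+C\,\W^\lambda\quad\text{in }\Omega,\qquad\text{for all }\lambda\le\lambda^*(\ep),
\]
with $C$ independent of $\ep$ and $\lambda$.
\end{lem}

\begin{proof}
If $m\alpha<1$, then $Z\le\G[u_0]\le\W^\lambda+\lambda\delta^{m\alpha}$.

Let $m\alpha=1$, so that $\alpha=1-2s$. Fix $x$ and write $\delta=\delta(x)$. For $0\le\xi\le\xi_D:=\log(D/\delta)$, put $r=e^\xi\delta$ and $z(\xi)=\delta^{-1}P_{r^{2s}}Z(x)$.

For $y\in B_r^*(x)$, \eqref{T1} and \eqref{T2} give $\delta(y)\T_Z(y,\delta(y))\asymp r^\alpha z(\xi)$. If $z(\xi)\ge\ep$, then \eqref{P2} gives $Z^{1/m}\gtrsim\ep r^\alpha z(\xi)^{1/m}$ on $B_r^*(x)$. By \eqref{T1},
\begin{equation}\label{revJ}
r^{2s}P_{r^{2s}}Z^{1/m}(x)\gtrsim\ep\,\delta\,z(\xi)^{1/m}.
\end{equation}

Let $\eta>0$ be small. Let $\xi_1$ be the first $\xi$ with $z(\xi)\le\ep+\eta\xi^{m'}$, and take $\xi_1=\xi_D$ if there is none. Put $r_1=e^{\xi_1}\delta$ and $\theta=r_1^{2s}$. Integrating \eqref{revJ} over $(0,\xi_1)$ gives
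\[
G_\theta Z^{1/m}(x)\ge c\,\ep\,\eta^{1/m}\delta\,\xi_1^{m'}\ge2\eta\,\delta\,\xi_1^{m'},
\]
once $\eta=\eta(\ep)$ is small enough. Moreover, either $P_\theta Z(x)\le\delta(\ep+\eta\xi_1^{m'})$, or $r_1=D$ and $P_\theta Z\le\G[u_0]\lesssim G_\theta u_0$. In both cases, at $x$,
\[
Z=P_\theta Z+G_\theta u_0-G_\theta Z^{1/m}\le\ep\delta+CG_\theta u_0-\eta\,\delta\,\xi_1^{m'} .
\]
Finally,
\[
G_\theta u_0(x)\lesssim\sum_{j\ge0}2^{-4sj}\int_{B_{2^jr_1}(x)}\G(x,y)u_0\,dy\lesssim\W^\lambda(x)+\lambda\delta(1+\xi_1)^{m'} .
\]
For small $\lambda$ this proves the claim with $2\ep$ in place of $\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{up}}

We shall choose $\ep$ small, and then $\lambda\le\ep$ small in terms of $\ep$. We set $T=\lambda^{1-m}$. Fix $x$, and define
\[
R_j=2^{-j}D,\qquad a_j=\T_Z(x,R_j),\qquad b_j=\T_{\W^\lambda}(x,R_j),\qquad e_j=\frac{R_j^\alpha}{\delta(x)+R_j}.
\]

\step{Step 1. The recursion.} Insert Lemmas \ref{Lnear} and \ref{Lfar} into \eqref{T1}. At the top scale $R=D$ we have $Z\le Z_1$, so Lemma \ref{Lnear} alone suffices there. Since $a_{i+1}\asymp a_i$ and $e_{i+1}\asymp e_i$, we obtain
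\begin{equation}\label{rec}
a_j\le C_0b_j+C_0\sum_{i<j}e_iq_i^m,\qquad q_i=a_i/e_i .
\end{equation}
If $m\alpha\le1$ and $R_i\ge\delta(x)$, we can instead bound $\av Z_{B_{R_{i+1}}(x)}$ by Lemma \ref{Lsat} with parameter $\ep^m$. For these indices we therefore redefine $q_i=\min\{a_i/e_i,\ep\}$. Then \eqref{rec} still holds, with $C_0$ independent of $\ep$ and $\lambda$.

\step{Step 2. Induction.} Let $\varrho=\varrho(T,x)$. If $\varrho\ge D/2$, the theorem follows from the last bound in Lemma \ref{LA}. Otherwise choose $J$ with $\varrho<R_J\le2\varrho$. No $R_i$ with $i\le J$ is admissible.

If $m\alpha>1$ or $R_i<\delta(x)$, then $S_{R_i}(x)^m\asymp R_i^{2s}\delta(x)e_i$. For such $i\le J$, the failure of \eqref{adm} gives $b_i\le C\lambda e_i\le\ep e_i$.

We claim that $a_j\le2C_0b_j$ for all $j\le J$. Assume this for all $i<j$. Since $b_i\le b_j$, every $q_i$ with $i<j$ is at most $2C_0\min\{\ep,b_j/e_i\}$.

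If $\alpha\ne1$, then $e_i$ is comparable to a nonconstant geometric sequence on each of the ranges $R_i\le\delta(x)$ and $R_i\ge\delta(x)$. Therefore
\begin{equation}\label{gain}
\sum_{i<j}e_iq_i^m\lesssim\sum_{i<j}\min\{\ep^me_i,\ b_j^me_i^{1-m}\}\lesssim\ep^{m-1}b_j .
\end{equation}

If $\alpha=1$, let $\bar r=\max\{R_j,\delta(x)\}$. The indices with $R_i<2\bar r$ are summed as in \eqref{gain}. For the others $e_i\asymp1$. Since $\bar r$ is not admissible, the failure of \eqref{adm2} gives $b_i^{m-1}\log(R_i/\bar r)<\ep^{m-1}$. These indices thus contribute at most
\[
C\sum_{n\ge1}\min\{b_j^m,\ \ep^mn^{-m'}\}\lesssim\ep^{m-1}b_j .
\]
In both cases, \eqref{rec} closes the induction when $\ep$ is small.

\step{Step 3. End of the proof.} By \eqref{T1}, the claim, and the failure of \eqref{adm} at $R_J$,
\[
P_{R_J^{2s}}Z(x)\lesssim R_J^{2s}\delta(x)b_J\le S_{R_J}(x)^m .
\]
Lemmas \ref{LA} and \ref{LZ} now give $u(2^{-m-1},x)\lesssim S_{R_J}(x)\lesssim S_\varrho(x)$. \qed

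\section{Lower bounds}\label{sec:low}

The next statement completes the proof of Theorem \ref{main}.

\begin{thm}\label{low}
There is $T=T(N,s,m,\Omega)$ such that $u(T,x)\gtrsim S_r(x)$ whenever $r$ is admissible at $(1,x)$.
\end{thm}

\begin{proof}
Below, $T_1,T_2,\dots$ denote large times depending only on $N,s,m,\Omega$. By time monotonicity, it suffices to prove the bound at some time comparable to $1$. In Steps 1--3 we assume \eqref{adm}. By Lemma \ref{LB} and \eqref{T1}, it implies
\begin{equation}\label{hyp}
P_{r^{2s}}w(T_1)(x)\gtrsim S_r(x)^m .
\end{equation}

\step{Step 1. Interior scales, and the case $m\alpha<1$.} If $r\le\delta(x)$, then \eqref{hyp} says $\delta(x)\T_{w(T_1)}(x,r)\gtrsim r^\alpha$, and \eqref{P1} concludes.

If $r>\delta(x)$, Lemma \ref{LB} with $\theta_1=\delta(x)^{2s}$ gives
\[
P_{\theta_1}w(T_2)(x)\gtrsim S_r(x)^m\ge\delta(x)^{m\alpha}.
\]
By \eqref{P1}, $u(2T_2,x)\gtrsim\delta(x)^\alpha$. This settles the case $m\alpha<1$. It also settles the case $m\alpha=1$ when $\log(er/\delta(x))\le L$, for any fixed $L$.

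\step{Step 2. The case $m\alpha>1$, $r\ge\delta(x)$.} We use only \eqref{hyp}. By \eqref{T2} and \eqref{P1},
\[
u(2T_1)\ge f:=c\,r^\alpha\one_{B_r^*(x)} .
\]
Let $\tilde u,\tilde w,\widetilde\W$ correspond to the datum $f$. Since $\A\Phi_1\ge0$, comparison in \eqref{scheme} gives $\tilde u^m\le Cr^{m\alpha-1}\Phi_1$ at all times. Hence $\tilde w(t_0,x)\le Ct_0S_r(x)^m$ for all $t_0>0$.

On the other hand, $\int_{B_r(x)}\G(x,y)f\,dy\gtrsim r^{m\alpha-1}\delta(x)=S_r(x)^m$. By Lemma \ref{LB}, $\tilde w(T_3,x)\gtrsim S_r(x)^m$. Choosing $t_0$ small and using \eqref{BC}, we get
\[
u(2T_1+T_3,x)\ge\tilde u(T_3,x)\gtrsim S_r(x).
\]

\step{Step 3. The case $m\alpha=1$.} Write $n(\rho)=\log(e\rho/\delta(x))$, so that $S_\rho(x)^m=\delta(x)n(\rho)^{m'}$ for $\rho\ge\delta(x)$. By Step 1 we may assume that $n:=n(r)\ge L$, with $L$ large. Set
\[
I(\rho)=\int_{B_\rho(x)}(r+|x-y|)^{2s-N-2}u_0(y)\,d\omega(y).
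\]

(a) \emph{For a small constant $\eta$, there is $\rho\in[r,D]$ with $I(\rho)\ge\eta\,n(\rho)^{m'}$.}

Suppose not. Then $I(\rho)<\eta\,n(\rho)^{m'}$ for all $\rho\ge r$. For $r\le R\le2D$ and $y\in B_R(x)$, \eqref{ker} gives
\[
\W(1,y)\le\G[u_0\one_{B_{2R}(x)}](y)+\delta(y)\sup_{\rho\ge R}\big(CI(2\rho)-c\log^{m'}(e\rho/R)\big)_+ .
\]
By \eqref{T3}, the first term has $\omega$-average at most $CR\,I(2R)$ over $B_R(x)$. Since $n(2\rho)=n(2R)+\log(\rho/R)$, the supremum is at most $C\eta\,n(R)^{m'}$. So $\av{\W(1)}_{B_R(x)}\lesssim\eta R\,n(R)^{m'}$. Then \eqref{T1} gives $r^{2s}\T_{\W(1)}(x,r)\lesssim\eta\,n^{m'}$. For small $\eta$ this contradicts \eqref{adm}.

(b) \emph{There are a time $t_1\lesssim1$ and a function $0\le f\le u(t_1)$, vanishing on $B_{c_0r/2}(x)$, such that}
\[
g:=\max_{0<\rho\le D}S_\rho(x)^{-m}\int_{B_\rho(x)}\G(x,y)f(y)\,dy\gtrsim1 .
\]

Take $\rho$ from (a). If $I(r)\le I(\rho)/2$, choose $t_1=0$ and $f=u_0\one_{\Omega\setminus B_r(x)}$.

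Otherwise $\av{u_0}_{B_r(x)}\gtrsim n^{m'}r^\alpha$. Apply Lemma \ref{LW} with $\lambda=cn^{m'}$, and then Lemma \ref{LB} with $\tau=C_*\lambda^{1-m}\lesssim1$. This gives $\av{w(\tau)}_{B_r(x)}\gtrsim n^{m'}r^{m\alpha}$. By \eqref{T1}, \eqref{T2} and \eqref{P1},
\[
u(2\tau)\ge f:=c\,n^{m'}r^\alpha\one_{B_r^*(x)} .
\]
This $f$ vanishes on $B_{c_0r/2}(x)$ because $L$ is large, and $\int_{B_r(x)}\G(x,y)f\,dy\gtrsim\delta(x)n^{m'}$. This proves (b).

(c) Multiply $f$ by a factor at most $1$ so that $g$ equals a fixed constant $g_0\le\lambda^*(1)$. Let $\tilde u,\tilde w,\widetilde\W$ correspond to this datum. Then $\widetilde\W^{g_0}(x)=0$, so Lemmas \ref{LZ} and \ref{Lsat} give
\[
\tilde w(2^{-m},x)\le2\delta(x).
\]
The maximum defining $g$ is attained at some $\rho\ge c_0r/2$. Hence $\widetilde\W^{g_0/2}(x)\gtrsim S_r(x)^m$, and Lemma \ref{LB} gives
\[
\tilde w(T_4,x)\gtrsim\delta(x)n^{m'} .
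\]
For large $L$ the second quantity dominates the first. By \eqref{BC}, $u(t_1+T_4,x)\ge\tilde u(T_4,x)\gtrsim S_r(x)$.

\step{Step 4. The condition \eqref{adm2}.} Here $\alpha=1$. Let $\beta=\T_{w(C_*)}(x,R)$. By Lemma \ref{LB}, $\beta^{1-m}\lesssim\log(R/r)$. Define $t_0=0$, $R_0=R$, and
\[
\beta_j=2^j\beta,\quad\tau_j=T_5\,2^{-j(m-1)/2},\quad t_{j+1}=t_j+2\tau_j,\quad\log\frac{R_j}{R_{j+1}}=\frac{C_3\,\beta_j^{1-m}}{\tau_{j+1}} .
\]
The constant $C_3$ is fixed below. The logarithms sum to at most $CC_3\beta^{1-m}/T_5$. So all $R_j\ge r$, provided $T_5\ge C_*$ is large in terms of $C_3$. Also $t_j\lesssim T_5$.

Let $W_j=w(t_j+\tau_j)-w(t_j)$. Then $\T_{W_0}(x,R_0)\ge\beta_0$. Suppose that $\T_{W_j}(x,R_j)\ge\beta_j$ and $\beta_j^{m-1}\tau_j\le1$. By \eqref{T2} and \eqref{P1}, $u(t_{j+1})\gtrsim\beta_j\delta$ on $B_{R_j}(x)$. By time monotonicity, $W_{j+1}\gtrsim\tau_{j+1}\beta_j^m\delta^m$ there. Since $m=1+2s$, each dyadic scale between $R_{j+1}$ and $R_j$ contributes the same order to \eqref{T1}. Thus
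\[
\T_{W_{j+1}}(x,R_{j+1})\ge c\,\tau_{j+1}\beta_j^m\log(R_j/R_{j+1})=cC_3\beta_j\ge\beta_{j+1},
\]
if $C_3$ is large.

Since $\beta_j^{m-1}\tau_j\to\infty$, we reach an index $j$ with $\T_{W_j}(x,R_j)\ge\beta_j>T_5^{-1/(m-1)}$. This is \eqref{hyp} at the radius $R_j\ge\delta(x)$, with $CT_5$ in place of $T_1$. Step 2 then gives $u(T_6,x)\gtrsim S_{R_j}(x)\ge S_r(x)$.
\end{proof}

\section{Boundary and asymptotic behaviour}

Constants may now depend on $u_0$. We write $\lambda=t^{-1/(m-1)}$ and $\T=\T_{\W(t)}$. Recall from \cite{BFV} that $c(t)\delta\le u(t)\le\U(t)$.

\begin{proof}[Proof of Theorem \ref{regimes}]
\step{Step 1. Part (i).} Since $\W(t)\not\equiv0$, we have $\T\ge c(t)>0$ uniformly in $x$ and $r$. If $\alpha>1$ and $r\ge\delta(x)$, then \eqref{adm} reads $\T\ge\lambda r^{\alpha-1}$. If $\alpha=1$, use \eqref{adm2} with $R=D$. In both cases some $r_t>0$ is admissible at every $x$ with $\delta(x)\le r_t$. Theorem \ref{main} gives $u(t)\gtrsim\delta^{1/m}$, and $\U(t)\asymp\delta^{1/m}$.

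\step{Step 2. A tail estimate.} From now on $\alpha<1$ and $u_0\lesssim\delta$. By \eqref{T3},
\begin{equation}\label{Wsmall}
\W(t)\le\sup_{0<r\le D}\big(Cr^{2s}\delta-\lambda S_r^m\big)_+\lesssim\delta .
\end{equation}
The radii $r\le\delta$ contribute at most $Ct\delta^m$ to this supremum. Suppose that, for some $l\le2D$ with $tl^{m-1}\lesssim1$, the radii $r>\delta$ contribute nothing on $\{\delta\le l\}$. Since $m-1>2s$, \eqref{T1} then gives
\begin{equation}\label{Tsmall}
\T(x,r)\lesssim(r+l)^{-2s}+t\,r^{-2s}\delta(x)^{m-1}\one_{\{r<\delta(x)\}}\qquad\text{for }\delta(x)\le l/2 .
\end{equation}
If $r<\delta(x)$ is admissible, then $h=\lambda r^\alpha$ satisfies $h\lesssim l^{-2s}\delta(x)+h^{1-m}\delta(x)^m$. Hence
\begin{equation}\label{Vsmall}
\V(t,x)\lesssim l^{-2s}\delta(x),\qquad\text{provided $\delta(x)\le l/2$ and no $r\ge\delta(x)$ is admissible.}
\end{equation}

\step{Step 3. Part (ii).} For $r\ge\delta$ we have $\lambda S_r^m\ge\lambda D^{\alpha-1}r^{2s}\delta$. So, for small $t$, Step 2 applies with $l=2D$, and by \eqref{Tsmall} no $r\ge\delta(x)$ is admissible. Thus $\V(t)\lesssim\delta$.

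\step{Step 4. The upper bound in (iii).} Given $L\ge1$, there is $L'$ such that, for large $t$,
\begin{equation}\label{O}
L\Big(\frac r{r+\ell(Lt)}\Big)^{2s}\delta<\lambda S_r^m\qquad\text{whenever }\delta\le\ell(L't)\text{ and }\delta\le r\le D .
\end{equation}
If $m\alpha<1$, this holds because $\lambda S_r^m/\delta\ge(L')^{1/(m-1)}$. Let $m\alpha=1$. The inequality is clear when $L(r/\ell(Lt))^{2s}<\lambda$. Otherwise
\[
\log(r/\delta)\ge(L't)^{1/m}-(Lt)^{1/m}-O(\log t)\ge\tfrac12(L't)^{1/m},
\]
so that $\lambda S_r^m/\delta\ge2^{-m'}(L')^{1/(m-1)}$.

By \eqref{Wsmall} and \eqref{O}, Step 2 applies with $l=\ell(L_1t)$ for some $L_1$. By \eqref{Tsmall} and a second use of \eqref{O}, there is $L_2$, with $\ell(L_2t)\le l/2$, such that no $r\ge\delta(x)$ is admissible when $\delta(x)\le\ell(L_2t)$. At such points \eqref{Vsmall} gives $\V(t)\lesssim\ell(L_2t)^{-2s}\delta$. At the other points the same bound follows from $\V\le\lambda S_D$.

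This proves the upper bound in \eqref{layer}. Time monotonicity then gives $u(t)\lesssim\delta$ at all earlier times.

\step{Step 5. The lower bound in (iii).} Given $\ep>0$, there is $c_2>0$ such that, for large $t$, we have $\lambda S_D^m\le\ep\delta$ on $\{\delta\ge l\}$, where $l=\ell(c_2t)$. Since $\G[u_0]\gtrsim\delta$, for small $\ep$ we get $\W(t)\gtrsim\delta$ on this set. Then $\T(x,D)\gtrsim1$, independently of $\ep$. So, if $\ep$ is small enough, $r=D$ is admissible on $\{\delta\ge l\}$, and $\V\asymp\U$ there.

If $\delta(x)\le l$, the term with $R\asymp l/c_0$ in \eqref{T1} gives $\T(x,r)\gtrsim l^{-2s}$ for all $r\le\delta(x)$. Hence, for large $t$,
\[
\V(t,x)\gtrsim\min\{\lambda\delta(x)^\alpha,\ l^{-2s}\delta(x)\}\gtrsim\ell(c_2t/2)^{-2s}\delta(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Clearly (c) implies (b). If (b) holds, then $\G[u_0]\ge\G[u(t)]\gtrsim\G[S]=(m-1)S^m$, which is (a).

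Assume (a). For large $t$ we have $\W(t)\ge\G[u_0]-\lambda S_D^m\gtrsim S_D^m$. Choose $r=\delta(x)$, $r=\sqrt{D\delta(x)}$ or $r=D$, according as $m\alpha<1$, $m\alpha=1$ or $m\alpha>1$. Then $S_r(x)\asymp S_D(x)$, and by \eqref{T1},
\[
r^{2s}\delta(x)\T(x,r)\gtrsim\frac{\delta(x)}r\av{S_D^m}_{B_r(x)}\gtrsim S_D(x)^m .
\]
So $r$ is admissible for all large $t$, uniformly in $x$. Theorem \ref{main} gives $u(t_0)\ge\ep S$ for some $t_0,\ep>0$. As in \cite[Theorem 7.2]{BFV}, comparison now yields $\U(t+\ep^{1-m})\le u(t_0+t)\le\U(t_0+t)$, and (c) follows.
\end{proof}

\section{Complements}

\noindent\textbf{The exponent $1-2s$.} For $2s<1-1/m$, estimate \eqref{layer} reads
\[
u(t)\asymp\ell(t)^{1-2s}\min\big\{(\delta/\ell(t))^\alpha,\ \delta/\ell(t)\big\}.
\]
Hence $\sup_{t\ge1}u(t)\asymp\delta^{1-2s}$. The exponent in \cite[Theorems 4.4 and 5.5]{BFV} is thus the envelope of the moving layer. For these data it is not the boundary exponent at any fixed time.

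\smallskip\noindent\textbf{The numerical evidence.} The possibility that $u(t)\asymp\delta$ for all times is raised in \cite[Section 9]{BFV}, where simulations with $m=2$ and $s=1/10$ seemed to speak against it. Theorem \ref{regimes}(iii) shows that it is true. For those parameters the linear behaviour is confined to a layer of width $t^{-5/3}$, in which the slope grows like $t^{1/3}$.

\smallskip\noindent\textbf{Scope.} The two sides of Theorem \ref{main} differ by a dilation of time, much as the two sides of a Gaussian heat kernel estimate do. A dilation can change the boundary exponent, by Theorem \ref{regimes}(ii), and we do not identify the exact transition time. We have treated only the spectral fractional Laplacian with $N>2s$, and not the wider class of operators considered in \cite{BFV}.

\end{document}
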